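\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ul}{u^{\mathrm{L}}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\Cut}{\texttt{Cut}}
\newcommand{\Grid}{\texttt{Build-Grid}}
\newcommand{\Commit}{\texttt{Commit}}

\title{A Short Proof of No-Regret Learning in Bayesian Stackelberg Games With Unknown Follower's Types}
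\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online learning in \emph{Bayesian Stackelberg games} in which the leader knows neither the payoffs of the follower's types nor their distribution, and sees the follower's type and action after each round. Bollini, Bacchiocchi, Coutts, Castiglioni, and Marchesi proved that regret $\widetilde{\cO}(\sqrt{T})$ is achievable, with the cost of learning the payoffs confined to an additive term polylogarithmic in $T$. We give a short, self-contained proof of their theorem by means of a different algorithm. It guesses the follower's payoffs by a centroid, and plays optimistically on a grid along the edges of the guessed best-response regions. The analysis needs only Gr\"unbaum's inequality and the Azuma--Hoeffding inequality. It improves both terms of the bound and makes no non-degeneracy assumption.
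\end{abstract}

\section{Introduction}

In a \emph{Stackelberg game} (SG), a \emph{leader} announces a mixed strategy and a \emph{follower} answers with a best response~\citep{stackelberg}. In a \emph{Bayesian} SG (BSG), the follower's payoffs depend on a random \emph{type}. A leader who does not know these payoffs must discover them by trying commitments, and pays for every poor commitment tried on the way.

\citet{bollini} study this problem when the payoffs and the type distribution are both unknown. Their main theorem concerns \emph{type feedback}, where the type is revealed after each round. Suppose that there are $m$ leader's actions, $n$ follower's actions, and $K$ types, and that payoffs have $L$ bits. The formal version of the theorem provides an algorithm whose regret over $T$ rounds is, with probability at least $1-\delta$,
\begin{equation}\label{eq:original}
\widetilde{\cO}\Big(K^2\log\tfrac{K}{\delta}\,\sqrt{T}+\beta\log^2T\Big),
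\qquad
\beta:=K^{m+2}n^{2m+2}\Big(m^7(L+B_\delta)\log\tfrac1\delta+(Kn+m)^m\Big),
\end{equation}
where $B_\delta$ is the bit-complexity of $\delta$.

The delicate feature of~\eqref{eq:original} is that $\beta$ does \emph{not} multiply $\sqrt T$. It takes about $1/\epsilon$ rounds to see one response of a type of probability $\epsilon$, so the leader should wait for it only at commitments that are roughly $\epsilon$-optimal. The original proof arranges this by thresholding the types, learning best-response regions exactly with the algorithm of \citet{bacchiocchi}, and pruning a union of polytopes. It must then control the volumes, the facets, and the bit-complexity of these polytopes across epochs.

\subsection{Original Contributions}

We prove that a different, deterministic algorithm has regret
\[
\cO\Big(K\sqrt{T\big(K+\log\tfrac{T}{\delta}\big)}+K^{m+2}n^{2m+1}m^4L\log T\Big)
\]
with probability at least $1-\delta$ (Theorem~\ref{thm:main}). This implies~\eqref{eq:original} term by term. Unlike \citet{bollini}, we do not assume that an optimal commitment lies in a region of positive volume.

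The proof consists of three short deterministic lemmas.
\begin{itemize}
\item The algorithm guesses each type's payoff matrix as the centroid of the remaining candidates. Every response either confirms the guess at the commitment played or yields a cut through the candidates, and there are few cuts.
\item Between two cuts, the algorithm plays only on a dyadic grid along the edges of the guessed regions. Every commitment is a mixture of pairs of grid points, with each pair about as good, on average, as the commitment itself.
\item Each combination of a type and a grid point that has not been seen yet gets the value $2K$. The best grid point then looks as good as any commitment, up to $1/T$, \emph{even if the guess is wrong}.
\end{itemize}
The regret is therefore bounded by the error in estimating the type distribution, plus $2K$ for each new combination seen. No subroutine for learning regions, binary search, thresholding, or pruning is needed.

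Like the theorem it reproves, our result is about regret only. The algorithm enumerates all the payoff matrices with $L$-bit entries, and we do not claim polynomial bounds on its running time or on the bit-length of its commitments.

\subsection{Related Works}

The closest work is that of \citet{bollini}, whose proof is the only one we know of. We owe to it the principle that rare types should be examined at near-optimal commitments, on geometrically decreasing scales. \citet{letchford}, \citet{peng}, and \citet{bacchiocchi} learn optimal commitments against a single type. The last two certify a guessed region by testing at or near its vertices, and we use convexity in the same way. \citet{balcan} and \citet{personnat} study BSGs with known payoffs. Under type feedback, the latter play the empirically best commitment, and our rule is an optimistic version of theirs.

Other ingredients come from optimization and learning theory. Cutting through the centroid is the method of \citet{levin} and \citet{newman}, and \citet{maass} used cutting planes to bound mistakes in learning halfspaces. Recursing on the dimension once the remaining rational points lie in a hyperplane goes back to \citet{gls}; see also \citet{jiang}. Lemma~\ref{lem:cut} is an instance of these ideas. Giving unseen combinations a high value, and counting how often one is met, is the approach of R-max~\citep{rmax}. What we add is the edge grid and the proof that optimism on it is enough (Lemmas~\ref{lem:grid} and~\ref{lem:optimism}).

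\section{Preliminaries}

\subsection{Bayesian Stackelberg Games}

The leader has $m$ actions, and a \emph{commitment} is a point $x$ of the probability simplex $\Delta\subset\mathbb{R}^m$. The follower has $n$ actions and a type in a set $\Theta$ of size $K$. We take $m,n\ge2$, since otherwise there is nothing to learn. For a matrix $U\in\mathbb{R}^{m\times n}$ and a follower's action $a$, let
\[
U(x,a):=\sum_{i=1}^m x_iU_{i,a},\qquad \BR(U,x):=\argmax_{a}\,U(x,a).
\]
The leader's payoff matrix is $\ul\in[0,1]^{m\times n}$, and that of type $\theta$ is $U_\theta\in[0,1]^{m\times n}$. Type $\theta$ answers $x$ with an action in $\BR(U_\theta,x)$ that is best for the leader, with any remaining ties broken arbitrarily. The leader thus gets
\begin{equation}\label{eq:value}
u_\theta(x):=\max\big\{\ul(x,a)\mid a\in\BR(U_\theta,x)\big\}.
\end{equation}
Types follow a distribution $\mu$, and we write $\mu(S):=\sum_{\theta\in S}\mu_\theta$ for $S\subseteq\Theta$. The expected utility $\sum_\theta\mu_\theta u_\theta(x)$ is upper semicontinuous in $x$, so it attains its maximum $\OPT$ at some $x^\star\in\Delta$.

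\subsection{On the Representation of Numbers}

As in \citet{bollini}, payoffs are fractions written with at most $L$ bits, and $L\ge1$ is known. We use only the following consequence: every $U_\theta$ belongs to the finite set $\cU$ of matrices in $[0,1]^{m\times n}$ whose entries are fractions with denominators at most $2^L$. All the numbers computed by our algorithm are rational.

\subsection{Online Learning in Bayesian Stackelberg Games}

The leader knows $\ul$, $\Theta$, $L$, and the horizon $T\ge2$, but neither $\mu$ nor the matrices $U_\theta$. In round $t$, the leader commits to $x_t$. A type $\theta_t\sim\mu$ is then drawn independently of the past, and the leader observes $\theta_t$ and its response $b_t$. The \emph{regret} is the random variable
\[
R_T:=\sum_{t=1}^T\Big(\OPT-\sum_{\theta}\mu_\theta u_\theta(x_t)\Big).
\]
Since $R_T\le T$, a high-probability bound with $\delta=1/T$ also bounds $\mathbb{E}[R_T]$. We denote by $\hmu_t$ the empirical distribution of $\theta_1,\dots,\theta_{t-1}$, with $\hmu_1$ uniform.

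\section{No-Regret With Type Feedback}

Algorithm~\ref{alg:main} keeps a set $\cV_\theta$ of candidate matrices for each type. It runs in \emph{epochs} and stops after round $T$. An epoch starts by guessing that $U_\theta$ is the centroid $\hU_\theta$ of $\conv\cV_\theta$, taken within its affine hull. Then \Grid\ turns the guesses into a finite set $\cW$ of commitments, \Commit\ chooses among them in each round, and \Cut\ decides when the epoch ends.

\begin{algorithm}[ht]
\caption{\texttt{Optimistic-Edge-Search}}\label{alg:main}
\begin{algorithmic}[1]
\State $\cV_\theta\gets\cU$ for all $\theta\in\Theta$
\For{each epoch}
  \State $\hU_\theta\gets$ centroid of $\conv\cV_\theta$ for all $\theta\in\Theta$
  \State $\cW\gets\Grid\big((\hU_\theta)_{\theta\in\Theta}\big)$
  \State $I_\theta(w)\gets 2K$ for all $\theta\in\Theta$ and $w\in\cW$
  \Repeat
    \State In the next round $t$, play $x_t\in\argmax_{w\in\cW}\sum_\theta\hmu_{t,\theta}\,I_\theta(w)$ \Comment{\Commit}\label{line:commit}
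    \State Observe $\theta_t$ and $b_t$, and set $I_{\theta_t}(x_t)\gets\ul(x_t,b_t)$
  \Until{$\Cut(\theta_t,x_t,b_t)$ makes a cut}
\EndFor
\end{algorithmic}
\end{algorithm}

At the start of a round, we say that $(\theta,w)$ is \emph{seen} if type $\theta$ has already responded to $w$ \emph{in the current epoch}. Thus $I_\theta(w)=u_\theta(w)$ if $(\theta,w)$ is seen, and $I_\theta(w)=2K$ otherwise.

\subsection{The \Cut\ Procedure}\label{sec:cut}

Suppose that type $\theta$ answers $x$ with $b$. The procedure $\Cut(\theta,x,b)$ looks for an action $a\in\BR(\hU_\theta,x)$ such that the linear function
\[
\ell(U):=U(x,a)-U(x,b)
\]
is \emph{not identically zero} on $\cV_\theta$. If there is one, it picks any such $a$ and \emph{makes a cut}, by setting
\[
\cV_\theta\gets\{U\in\cV_\theta\mid\ell(U)\le0\}.
\]
Otherwise, it does nothing. A guessed best response is therefore accepted only if it ties with $b$ for every candidate. This is why ties need no separate treatment later.

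\begin{lemma}\label{lem:cut}
In every execution of Algorithm~\ref{alg:main}:
\begin{itemize}
\item[(i)] if $(\theta,w)$ is seen, then $\BR(\hU_\theta,w)\subseteq\BR(U_\theta,w)$;
\item[(ii)] there are at most $H:=1+5KL(mn)^3$ epochs.
\end{itemize}
\end{lemma}

Each cut removes a constant fraction of the volume of $\conv\cV_\theta$, and a simplex with vertices in $\cU$ cannot be too small. The proof is in Appendix~\ref{app:cut}.

\subsection{The \Grid\ Procedure}\label{sec:grid}

Consider the $m$ equations $x_i=0$ and the $K\binom n2$ equations $\hU_\theta(x,a)=\hU_\theta(x,a')$ with $a\ne a'$. Keep those that define hyperplanes in the affine hull of $\Delta$. These hyperplanes divide $\Delta$ into closed $(m-1)$-dimensional polytopes, which we call \emph{cells}. With $J:=\lceil\log_2T\rceil$, the procedure returns
\[
\cW:=\big\{z+2^{-j}(z'-z)\;\big|\;[z,z']\text{ is an edge of a cell},\ j\in\{0,\dots,J\}\big\}.
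\]
Each edge is taken in both orientations, so $\cW$ contains the vertices of all the cells.

\begin{lemma}\label{lem:grid}
The cells and the grid have the following properties.
\begin{itemize}
\item[(i)] $|\cW|\le G:=2(J+1)\,m\,(Kn^2)^{m-1}$.
\item[(ii)] For every cell $C$ and type $\theta$, some action belongs to $\BR(\hU_\theta,y)$ for all $y\in C$.
\item[(iii)] Let $x$ be a point of a cell $C$, and let $\phi:\Delta\to[0,1]$ be linear. There are pairs $(p_1,q_1),\dots,(p_r,q_r)$ of points of $\cW\cap C$ such that $x$ is a convex combination of these $2r$ points with strictly positive weights, and
\[
\phi(p_i)+\phi(q_i)\ge2\phi(x)-1/T\qquad\text{for every }i.
\]
\end{itemize}
\end{lemma}

For (iii), we slice the cell along the level set of $\phi$ through $x$. The vertices of the slice lie on edges, and each of them is bracketed by two grid points. The proof is in Appendix~\ref{app:grid}.

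\subsection{The \Commit\ Procedure}\label{sec:commit}

Line~\ref{line:commit} picks the grid point with the largest empirical value, counting unseen combinations at $2K$. The next lemma shows that this rule is optimistic with respect to \emph{all} commitments, on the grid or not.

\begin{lemma}\label{lem:optimism}
At the start of every round $t$, and for every $x\in\Delta$,
\[
\max_{w\in\cW}\sum_\theta\hmu_{t,\theta}\,I_\theta(w)\;\ge\;\sum_\theta\hmu_{t,\theta}\,u_\theta(x)-\frac1T .
\]
\end{lemma}

The proof, in Appendix~\ref{app:commit}, decomposes $x$ as in Lemma~\ref{lem:grid}. If a type has been seen at all the points of the decomposition, then its response to $x$ is a best response at each of them. The other types are all paid for by a single value $2K$, that of the most frequent among them.

\subsection{Theoretical Guarantees}

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $\Lambda:=\ln(2^KT/\delta)$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} satisfies
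\begin{align*}
R_T&\le 2+15K\sqrt{\Lambda T}+2K^2GH\\
&=\cO\Big(K\sqrt{T\big(K+\log\tfrac T\delta\big)}+K^{m+2}n^{2m+1}m^4L\log T\Big),
\end{align*}
where the hidden constant is absolute.
\end{theorem}

By Lemma~\ref{lem:optimism}, the regret of a round is at most an estimation error plus $2K$ times the probability of meeting an unseen combination. By Lemmas~\ref{lem:cut} and~\ref{lem:grid}, at most $KGH$ rounds meet one. Appendix~\ref{app:regret} carries out the sum.

With the usual convention that $\delta\le1/2$, the first term is $\widetilde{\cO}\big(K^{3/2}\log(K/\delta)\sqrt T\big)$ and the second one is $\cO(\beta\log T)$. Hence Theorem~\ref{thm:main} implies~\eqref{eq:original}.

\paragraph{On the Tightness of Theorem~\ref{thm:main}}
We used a single concentration inequality in order to keep the proof short. A few more lines, at the end of Appendix~\ref{app:regret}, reduce the leading term to $\cO(\sqrt{\Lambda T})=\widetilde{\cO}(\sqrt{KT})$ for the same algorithm. For comparison, \citet{personnat} prove a lower bound of $\Omega(\sqrt{\min\{m,K\}\,T})$ even with known payoffs.

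\appendix

\section{Proof Omitted from Section~\ref{sec:cut}}\label{app:cut}

We use the inequality of \citet{grunbaum}: if $P\subset\mathbb{R}^k$ is a convex body with centroid $g$ and $\ell$ is a non-constant affine function, then $\vol\{y\in P\mid\ell(y)\le\ell(g)\}\le(1-1/e)\vol P$.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
The observed action $b$ is a true best response, so every function $\ell$ considered by \Cut\ has $\ell(U_\theta)\le0$. Hence $U_\theta\in\cV_\theta$ at all times.

(i) No cut was made when $\theta$ answered $w$ with some $b$, because the epoch is still running. So $U_\theta(w,a)=U_\theta(w,b)$ for every $a\in\BR(\hU_\theta,w)$, and each such $a$ is a true best response.

(ii) At a cut, $\ell(\hU_\theta)\ge0\ge\ell(U_\theta)$. If $\ell$ were constant on $\cV_\theta$, it would therefore be zero there, which is excluded. So $\ell$ is non-constant on $\cV_\theta$, and $\conv\cV_\theta$ has dimension at least $1$.

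Fix $\theta$ and $k\in\{1,\dots,mn\}$, and suppose that $s\ge1$ cuts are applied to $\cV_\theta$ while this dimension equals $k$. The affine hull of $\cV_\theta$ is the same before each of them. Choose $k$ matrix entries that form a coordinate system on this hull, and measure volumes in these coordinates.

Before the first of the $s$ cuts, $\conv\cV_\theta$ lies in $[0,1]^k$ and has volume at most $1$. Each cut keeps only points with $\ell\le0\le\ell(\hU_\theta)$, so it multiplies the volume by at most $1-1/e<2^{-1/2}$.

Before the last of them, $\conv\cV_\theta$ still contains a $k$-simplex with vertices in $\cU$. Its volume is $|\det M|/k!$, where each of the $k+1$ rows of $M$ is a $1$ followed by the coordinates of a vertex. Multiplying $\det M$ by the denominators of these $k(k+1)$ coordinates gives a nonzero integer, so $|\det M|\ge2^{-Lk(k+1)}$. Since $k!\le2^{k(k-1)/2}$, we get
\[
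2^{-(s-1)/2}\ge2^{-Lk(k+1)-k(k-1)/2},
\qquad\text{so}\qquad
s\le1+2Lk(k+1)+k(k-1)\le5Lk^2 .
\]
Summing over $k$ and $\theta$ gives at most $5KL(mn)^3$ cuts. Every epoch but the last one ends with a cut.
\end{proof}

\section{Proof Omitted from Section~\ref{sec:grid}}\label{app:grid}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
(i) Let $\kappa:=K\binom n2$, so that there are at most $\kappa+m$ hyperplanes, and $\kappa+3\le Kn^2$ because $n\ge2$. Every edge of a cell lies on a line that is the intersection of $m-2$ hyperplanes (the affine hull of $\Delta$ if $m=2$). It joins two consecutive points at which other hyperplanes cross that line. The number of edges is therefore at most
\[
\binom{\kappa+m}{m-2}(\kappa+m)\le(\kappa+3)^{m-2}\cdot m(\kappa+3)\le m(Kn^2)^{m-1}.
\]
Each edge contributes at most $2(J+1)$ grid points.

(ii) Each difference $\hU_\theta(\cdot,a)-\hU_\theta(\cdot,a')$ has a constant sign, possibly zero, on the interior of $C$. So a best response at one interior point is a best response at all of them and, by continuity, on $C$.

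(iii) The polytope $Q:=\{y\in C\mid\phi(y)=\phi(x)\}$ contains $x$. Write $x$ as a convex combination, with strictly positive weights, of some vertices $y_1,\dots,y_r$ of $Q$. No $y_i$ lies in the relative interior of a face of $C$ of dimension at least $2$, since that face would contain a segment centered at $y_i$ on which $\phi$ is constant. Hence $y_i$ is a vertex of $C$ or is interior to an edge of $C$.

In the first case, take $p_i=q_i=y_i$. In the second case, write $y_i=z+s(z'-z)$ with $0<s<1$, where the edge $[z,z']$ is oriented so that $\phi(z)\ge\phi(z')$. Let $\lambda$ be the smallest of $1,\frac12,\dots,2^{-J}$ that exceeds $s$. Either $\lambda/2\le s$ or $\lambda=2^{-J}\le1/T$, so $\lambda\le2s+1/T$. Take $p_i:=z$ and $q_i:=z+\lambda(z'-z)$. Then $y_i$ lies strictly between $p_i$ and $q_i$, and
\[
\phi(p_i)+\phi(q_i)-2\phi(y_i)=(2s-\lambda)\big(\phi(z)-\phi(z')\big)\ge-1/T .
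\]
In both cases $y_i$ is a strictly positive convex combination of $p_i$ and $q_i$, and $\phi(y_i)=\phi(x)$. The claim follows.
\end{proof}

\section{Proof Omitted from Section~\ref{sec:commit}}\label{app:commit}

\begin{proof}[Proof of Lemma~\ref{lem:optimism}]
Write $\hmu$ for $\hmu_t$. For each type $\theta$, fix $b_\theta\in\BR(U_\theta,x)$ with $\ul(x,b_\theta)=u_\theta(x)$, and let
\[
\phi(y):=\sum_\theta\hmu_\theta\,\ul(y,b_\theta),
\qquad\text{so that}\qquad
\phi(x)=\sum_\theta\hmu_\theta\,u_\theta(x).
\]
Apply Lemma~\ref{lem:grid}(iii) to $\phi$, $x$, and a cell $C$ containing $x$. Let $Y$ be the set of all the points in the resulting pairs. Call $\theta$ \emph{checked} if $(\theta,w)$ is seen for every $w\in Y$.

Let $\theta$ be checked. By Lemmas~\ref{lem:grid}(ii) and~\ref{lem:cut}(i), a single action $a$ is a true best response of $\theta$ at every point of $Y$. The linear function $U_\theta(\cdot,a)-U_\theta(\cdot,b_\theta)$ is thus nonnegative on $Y$. It is nonpositive at $x$, which is a strictly positive combination of the points of $Y$, so it vanishes on $Y$. Therefore $b_\theta$ is also a best response on $Y$, and~\eqref{eq:value} gives
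\begin{equation}\label{eq:checked}
I_\theta(w)=u_\theta(w)\ge\ul(w,b_\theta)\qquad\text{for all }w\in Y.
\end{equation}

Let $\Theta'$ be the set of unchecked types. If it is empty, let $(p,q)$ be any of the pairs. Otherwise, let $\theta'$ maximize $\hmu_\theta$ over $\Theta'$, and let $(p,q)$ be a pair containing a point $w$ for which $(\theta',w)$ is not seen. Since $I_{\theta'}(w)=2K$ and all the values $I_\theta$ are nonnegative,
\[
\sum_{\theta\in\Theta'}\hmu_\theta\big(I_\theta(p)+I_\theta(q)\big)
\ge2K\hmu_{\theta'}
\ge2\hmu(\Theta')
\ge\sum_{\theta\in\Theta'}\hmu_\theta\big(\ul(p,b_\theta)+\ul(q,b_\theta)\big).
\]
Adding~\eqref{eq:checked} at $p$ and $q$ for the checked types, with weights $\hmu_\theta$, we obtain in both cases
\[
\sum_\theta\hmu_\theta I_\theta(p)+\sum_\theta\hmu_\theta I_\theta(q)\ge\phi(p)+\phi(q)\ge2\phi(x)-1/T .
\]
One of the two sums on the left is at least $\phi(x)-1/T$.
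\end{proof}

\section{Proof of the Regret Bound}\label{app:regret}

We use the inequality of \citet{azuma} and \citet{hoeffding}: if $Z_1,\dots,Z_s$ are martingale differences with $|Z_i|\le1$, then $\sum_iZ_i\le\sqrt{2s\Lambda}$ with probability at least $1-e^{-\Lambda}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cB_t$ be the set of types $\theta$ such that $(\theta,x_t)$ is not seen at the start of round $t$. This set is determined before $\theta_t$ is drawn. Each round with $\theta_t\in\cB_t$ turns one of the at most $KG$ combinations of its epoch from unseen to seen. Hence
\begin{equation}\label{eq:count}
\sum_{t=1}^T\mathbf{1}[\theta_t\in\cB_t]\le KGH .
\end{equation}
Lemma~\ref{lem:optimism} at $x^\star$ and the choice of $x_t$ give
\[
\sum_\theta\hmu_{t,\theta}\,u_\theta(x^\star)-\frac1T
\le\sum_\theta\hmu_{t,\theta}\,I_\theta(x_t)
\le\sum_\theta\hmu_{t,\theta}\,u_\theta(x_t)+2K\hmu_t(\cB_t).
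\]
Let $\epsilon_t:=\max_{S\subseteq\Theta}\big(\hmu_t(S)-\mu(S)\big)=\frac12\|\hmu_t-\mu\|_1$. Since $|u_\theta(x^\star)-u_\theta(x_t)|\le1$, it follows that
\begin{equation}\label{eq:round}
\OPT-\sum_\theta\mu_\theta u_\theta(x_t)\le2\epsilon_t+2K\hmu_t(\cB_t)+\frac1T .
\end{equation}
The right-hand side is at most $4K\epsilon_t+2K\mu(\cB_t)+1/T$.

Apply the Azuma--Hoeffding inequality to the differences $\mathbf{1}[\theta_i\in S]-\mu(S)$, $i<t$, for each $S\subseteq\Theta$ and $2\le t\le T$. Apply it once more to the differences $\mu(\cB_t)-\mathbf{1}[\theta_t\in\cB_t]$, $t\le T$. These are at most $2^KT$ applications, and $2^KTe^{-\Lambda}=\delta$. Using~\eqref{eq:count}, with probability at least $1-\delta$ we have
\[
\sum_{t=2}^T\epsilon_t\le\sum_{t=2}^T\sqrt{\frac{2\Lambda}{t-1}}\le2\sqrt{2\Lambda T}
\qquad\text{and}\qquad
\sum_{t=1}^T\mu(\cB_t)\le KGH+\sqrt{2\Lambda T}.
\]
The first round costs at most $1$. Summing~\eqref{eq:round} over the other rounds gives
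\[
R_T\le2+10K\sqrt{2\Lambda T}+2K^2GH .
\]
Finally, $10\sqrt2<15$, and the values of $G$ and $H$ give $K^2GH=\cO(K^{m+2}n^{2m+1}m^4L\log T)$.
\end{proof}

\paragraph{A Smaller Leading Term}
This refinement is not needed for Theorem~\ref{thm:main}. An indicator $X$ with conditional mean $\rho$ satisfies $\mathbb{E}\,e^{X-2\rho}\le1$ and $\mathbb{E}\,e^{\rho/2-X}\le1$, conditionally on the past. Multiply over rounds, and apply Markov's inequality and~\eqref{eq:count}. Each of the bounds
\[
\hmu_t(S)\le2\mu(S)+\frac{\Lambda}{t-1}\quad(S\subseteq\Theta,\ 2\le t\le T),
\qquad\qquad
\sum_{t=1}^T\mu(\cB_t)\le2(KGH+\Lambda)
\]
then fails with probability at most $e^{-\Lambda}$. Inserting them in~\eqref{eq:round}, together with the earlier bound on $\sum_t\epsilon_t$, shows that with probability at least $1-2\delta$,
\[
R_T\le2+4\sqrt{2\Lambda T}+2K\Lambda(1+\ln T)+8K(KGH+\Lambda).
\]

\end{document}
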